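\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}

\title{Deformation data without Belyi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouw, Wewers and Zapponi constructed good deformation data of prescribed
type from Belyi maps. We give a short proof of their theorem which stays in
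characteristic $p$ and needs neither Riemann's existence theorem nor the tame
fundamental group. We also reprove their lifting criterion for
$\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$, without Hurwitz trees or patching.
\end{abstract}

\section*{Introduction}

\subsection*{Good deformation data}

Throughout, $p$ is a prime and $k$ is an algebraically closed field containing
$\FF_p$. A \emph{type} is a tuple $\ba=(a_1,\ldots,a_r)\in(\FF_p^\times)^r$
with $r\geq2$ and sum zero. A \emph{good deformation datum of type $\ba$} is a
differential form
\begin{equation}\label{datum}
  \omega=\sum_{i=1}^r\frac{a_i\,\diff z}{z-z_i}
        =\frac{c\,\diff z}{\prod_i(z-z_i)},
\end{equation}
where $c\in k^\times$ and the $z_i\in k$ are distinct. Thus $\omega$ is
logarithmic, its residues are the $a_i$, and its divisor of zeros is
concentrated at one point, which we have put at $\infty$. The number $h=r-1$ is
the \emph{conductor}.

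A \emph{lift} of $\ba$ is a tuple of integers $\bA=(A_1,\ldots,A_r)$ with sum
zero which reduces to $\ba$. We write $n_\bA$ for the sum of its positive
entries and $k_\bA$ for the greatest common divisor of all its entries. The
main result of Bouw, Wewers and Zapponi is the following
\cite[Theorem 4.5]{BWZ}.

\begin{thm}\label{main}
If a type $\ba$ has a lift $\bA$ with
\[
   k_\bA\,(r-1)\leq n_\bA<k_\bA\,p,
\]
then $\ba$ is the type of a good deformation datum.
\end{thm}

Their proof has three steps. The first inequality produces a weighted tree, a
fact which in the language of permutations goes back to Boccara \cite{Boccara}
and Zannier \cite{Zannier}. Riemann's existence theorem turns the tree into a
Belyi map. Finally, Grothendieck's specialization theorem and the second
inequality show that this map has good reduction at $p$.

Pakovich and Zvonkin \cite[\S3]{PZ} later gave a very short argument for the
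first step. Recently Das \cite{Das} counted the forms \eqref{datum} for
$r\leq p$, extending formulas of Sugiyama and of Chen and Prado \cite{CP} over
$\CC$, and compared the counts in the two characteristics. This comparison can
replace the third step. His formula is an alternating sum, however, and its
positivity under the hypothesis of Theorem \ref{main} is not apparent.

\subsection*{One pole at a time}

We keep the first step, in the form of \cite{PZ}, and replace the other two by
one elementary statement (Proposition \ref{split}): \emph{a pole can be split
into two poles whose lifted residues have opposite signs.} Theorem \ref{main}
follows by building the tree one leaf at a time.

To split a pole, we allow $\omega$ one extra zero. The forms with the required
residues then move in a curve. On this curve, the resultant of the numerator
and denominator of $\prod_i(z-z_i)^{A_i}$ vanishes at the given datum, so it
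has a pole. The Cauchy--Schwarz inequality shows that the rescaled $z_i$ cannot
collide there, and their limit is the datum we want.

The complete proof occupies Sections \ref{sec:res}--\ref{sec:tree}. From
algebraic geometry it uses only the Jacobian criterion and the fact that a
nonconstant function on a projective curve has a pole. Over $\CC$, curves of
forms with two zeros and fixed residues are studied in \cite{CGPT}. We have not
found the argument with the resultant in the literature.

\subsection*{The local lifting problem}

The paper \cite{BWZ} is also known for a second theorem. Let
$G=P\rtimes_\chi C$, where $P=\langle\tau\rangle$ has order $p$, the group $C$
is cyclic of order $m$ prime to $p$, and $C$ acts on $P$ through
$\chi:C\to\FF_p^\times$. A faithful action $\phi:G\to\Aut_k(k[[x]])$ has
\emph{conductor} $h=\ord_x(\tau x-x)-1$. It \emph{lifts} if it is the reduction
of an $R$-linear action on $R[[x]]$, for a complete discrete valuation ring $R$
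of characteristic zero with residue field $k$.

\begin{thm}[{\cite[Theorem 2.1]{BWZ}}]\label{lift}
The action $\phi$ lifts if and only if either $\chi$ is trivial, or $\chi$ is
injective and $h\equiv-1\pmod m$.
\end{thm}

The original proof rests on the realization of Hurwitz trees by patching
\cite[Corollary 3.7]{BW}. For $h>p$ it also needs a construction of such trees,
which is to be adapted from the dihedral case. Later work on larger groups,
such as \cite{Obus} and \cite{Hayashi}, proceeds by induction from the case
$|P|=p$.

In Section \ref{sec:equiv} we show that an equivariant good deformation datum
exists for every admissible conductor, large or small. So no trees are needed,
and in Section \ref{sec:lift} we obtain the lift from a single Kummer equation.
These two sections are independent of the first three.

\section{Residues and reduction}\label{sec:res}

This section describes how the poles of a form with constant residues can
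approach each other. The first two lemmas also appear, in slightly different
form, in \cite[Lemmas 4.2 and 4.3]{Das}. The third is an analogue of the
equidistance theorem of Green and Matignon \cite[Theorem III.3.1]{GM99}.

\begin{lem}\label{nonzero}
If $f\in k[z]$ has degree $d\leq p$ and at least two distinct roots, then
$\diff z/f$ has a nonzero residue.
\end{lem}

\begin{proof}
Otherwise we can integrate the partial fraction expansion term by term. We get
$1/f=\psi'$, where $\psi(\infty)=0$ and $\psi$ has at most $d-2$ poles, counted
with multiplicity. Hence $\psi$ vanishes at $\infty$ to some order $j$ with
$0<j\leq d-2<p$. Then $\psi'$ vanishes there to order $j+1<d$, whereas $1/f$
vanishes to order $d$.
\end{proof}

Let $K\supset k$ be a field with a discrete valuation $v$ which is trivial on
$k$ and has residue field $k$. We write $\OO$ for the valuation ring and denote
reduction by a bar. A \emph{disc} is a set $x_0+q\OO$ with $x_0\in K$ and
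$q\in K^\times$.

\begin{lem}\label{reduce}
Let $x_1,\ldots,x_d\in\OO$ be distinct elements with the same reduction $\xi$,
and put $f=\prod_i(z-x_i)$. Let $U,V\in\OO[z]$ with $\bar V(\xi)\neq0$. Then
the sum of the residues of $U\diff z/(Vf)$ at the $x_i$ lies in $\OO$, and it
reduces to the residue of $\bar U\diff z/(\bar V\bar f)$ at $\xi$.
\end{lem}

\begin{proof}
The polynomial $V$ is a unit in the local ring $\OO[z]/(f)$. Represent $U/V$
there by a polynomial of degree less than $d$. Its coefficient of $z^{d-1}$ is
the sum in question, and the same recipe computes the residue over $k$.
\end{proof}

\begin{lem}\label{equi}
Let $w,z_1,\ldots,z_r\in K$ be distinct, with $r\leq p$, and let
$c\in K^\times$. Suppose that the residues of
\[
   \omega=\frac{c\,(z-w)\,\diff z}{\prod_i(z-z_i)}
\]
at the $z_i$ lie in $k^\times$. If $D$ is a disc not containing $w$, then
$v(z_i-z_j)$ takes the same value for all pairs of distinct $z_i,z_j\in D$.
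\end{lem}

\begin{proof}
Put $J=\{i\mid z_i\in D\}$; we may suppose $|J|\geq2$. After shrinking $D$ and
making an affine change of coordinate, we have $D=\OO$, and the $\bar z_i$ with
$i\in J$ are not all equal. Then, for some $\epsilon\in K^\times$,
\[
   \omega=\frac{\epsilon\,u(z)\,\diff z}{\prod_{i\in J}(z-z_i)},\qquad
   u=\frac{1-z/w}{\prod_{i\notin J}(1-z/z_i)},
\]
and the numerator and denominator of $u$ both reduce to $1$. By Lemmas
\ref{nonzero} and \ref{reduce}, some sum of residues of $\omega$ is $\epsilon$
times a unit. This sum lies in $k$, so $\epsilon$ is a unit. For $i\in J$, the
residue $\epsilon\,u(z_i)/\prod_{j\in J\setminus\{i\}}(z_i-z_j)$ is a unit as
well. Therefore every factor $z_i-z_j$ is a unit.
\end{proof}

\section{Splitting a pole}\label{sec:split}

Let $\bA=(A_1,\ldots,A_r)$ be a tuple of nonzero integers with sum zero and
$n_\bA<p$. Every subsum of $\bA$ lies between $-n_\bA$ and $n_\bA$, so it
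vanishes in $k$ only if it vanishes in $\ZZ$. In particular $\bA$ reduces to a
type. We call $\bA$ \emph{realizable} if there is a good deformation datum of
this type. At $\infty$ we have the expansion
\begin{equation}\label{expand}
   \sum_i\frac{A_i}{z-z_i}=\sum_{j\geq1}\frac{s_j}{z^{j+1}},\qquad
   s_j=\sum_iA_iz_i^j.
\end{equation}
Hence distinct points $z_1,\ldots,z_r\in k$ realize $\bA$ exactly when
$s_1=\cdots=s_{r-2}=0$.

\begin{prop}\label{split}
Suppose that $3\leq r\leq p$ and $n_\bA<p$, and that $A_1,A_2$ have opposite
signs and nonzero sum. If $\bA'=(A_1+A_2,A_3,\ldots,A_r)$ is realizable, then
so is $\bA$.
\end{prop}

\begin{proof}
Put $n=n_\bA$ and $e=r-2$. After a translation, $\bA'$ is realized by points
$0,y_3,\ldots,y_r$. For some $c\in k^\times$, the point
$y=(0,0,y_3,\ldots,y_r)$ then solves the equations
\[
   z_2=0,\qquad s_1=\cdots=s_{e-1}=0,\qquad s_e=c.
\]
At $y$, the Jacobian of $s_1,\ldots,s_e$ with respect to $z_3,\ldots,z_r$ is
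$(jA_iy_i^{j-1})$, which is invertible by Vandermonde. So the equations define
a smooth curve near $y$, with local parameter $z_1$. In the function field $K$
of this curve the $z_i$ are distinct, and \eqref{expand} gives
\[
   \omega:=\sum_i\frac{A_i\,\diff z}{z-z_i}
   =\frac{c\,(z-w)\,\diff z}{\prod_i(z-z_i)}
\]
for some $w\in K$ different from the $z_i$.

Consider the resultant
\[
   \rho=\prod_{A_i>0>A_j}(z_i-z_j)^{|A_iA_j|}\in K^\times,
\]
which is homogeneous of degree $n^2$ in the $z_i$. It has the factor $z_1-z_2$,
so it vanishes at $y$. Hence it has a pole: there is a discrete valuation $v$
of $K/k$ with $v(\rho)<0$. Let $q$ be one of the $z_i$ of least valuation, and
put $\ell=-v(q)>0$. In the coordinate $x=z/q$ we have
\[
   \omega=\frac{\epsilon\,(x-w')\,\diff x}{f(x)},\qquad
   f=\prod_i(x-x_i),\qquad v(\epsilon)=e\ell,
\]
where $x_i=z_i/q$, $w'=w/q$ and $\epsilon=c/q^e$. The $x_i$ lie in $\OO$, and
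both $0$ and $1$ occur among them.

Suppose that $w'\notin\OO$. By Lemma \ref{equi}, the $\bar x_i$ are distinct.
The sum $\sum_iA_ix_i^j$ equals $0$ for $j<e$ and $\epsilon$ for $j=e$, so it
reduces to zero for all $j\leq e$. Thus the $\bar x_i$ realize $\bA$.

It remains to exclude the case $w'\in\OO$. Group the indices according to the
value of $\bar x_i$, into classes $J_1,\ldots,J_b$ with $b\geq2$. By Lemma
\ref{reduce}, the element $\sum_{i\in J_t}A_i$ of $k$ lies in $\epsilon\OO$. It
is therefore zero in $k$, and hence in $\ZZ$. It follows that
$e_t:=|J_t|-1\geq1$, and that the positive and the negative entries in $J_t$
have sums $n_t$ and $-n_t$ for some $n_t>0$.

Applied to $\omega/\epsilon$, Lemma \ref{reduce} now shows that
$(x-\bar w')\,\diff x/\bar f$ has no nonzero residue. If $\bar w'$ were a root
of $\bar f$, then $\bar f/(x-\bar w')$ would still have $b$ distinct roots,
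contradicting Lemma \ref{nonzero}. So all $x_i-w'$ are units, and Lemma
\ref{equi} applies to each class. Taking valuations in
\[
   A_i\prod_{j\neq i}(x_i-x_j)=\epsilon\,(x_i-w'),
\]
we find that $v(x_i-x_j)=e\ell/e_t$ for distinct $i,j\in J_t$. Consequently
\[
   v(\rho)=\ell\,\Big(e\sum_t\frac{n_t^2}{e_t}-n^2\Big).
\]
But $\sum_tn_t=n$ and $\sum_te_t=r-b\leq e$. The Cauchy--Schwarz inequality
gives $v(\rho)\geq0$, contrary to the choice of $v$.
\end{proof}

\begin{exa}
The condition on the signs cannot be dropped. Let $p\geq5$. The points $0,1,-1$
realize $(2,-1,-1)$. However, $(1,1,-1,-1)$ is not realizable, since
$s_1=s_2=0$ forces $\{z_1,z_2\}=\{z_3,z_4\}$; compare
\cite[Example 4.3]{BWZ}.
\end{exa}

\section{Good deformation data from trees}\label{sec:tree}

We still need an order in which to split the poles. A \emph{forest for $\bA$}
is a graph without cycles on $\{1,\ldots,r\}$, with positive integer weights on
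its edges, such that each edge joins indices whose entries have opposite signs
and the weights at each vertex $i$ add up to $|A_i|$. For the next lemma we
follow Pakovich and Zvonkin \cite[\S3]{PZ}.

\begin{lem}\label{tree}
If $k_\bA=1$ and $r-1\leq n_\bA$, then some forest for $\bA$ is a tree.
\end{lem}

\begin{proof}
Join two indices $i,j$ of opposite signs by an edge of weight
$\min(|A_i|,|A_j|)$, subtract this weight from $|A_i|$ and $|A_j|$, and repeat
with the entries that are still nonzero. Each edge exhausts one of its
endpoints, so no cycle arises. Thus forests exist.

Take one with the fewest components, and suppose that it is disconnected. If
all its weights were equal, they would be $1$, because $k_\bA=1$. Then $n_\bA$
would be the number of edges, which is at most $r-2$. So the weights are not
all equal, and we can find edges $ij$ and $i'j'$ in different components with
weights $\alpha<\beta$. Say $A_i,A_{i'}>0$. Delete $ij$, add edges $ij'$ and
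$i'j$ of weight $\alpha$, and give $i'j'$ the weight $\beta-\alpha$. Each of
the two pieces of the first component is now attached to the second component
by one edge. This is a forest for $\bA$ with fewer components, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integer $k_\bA$ is prime to $p$, and multiplication by $k_\bA$ turns a
datum for $\bA/k_\bA$ into one for $\bA$. We may therefore suppose that
$k_\bA=1$. Then $r\leq p$ and $n_\bA<p$, and $\bA$ has a tree by Lemma
\ref{tree}.

We show by induction on $r$ that these last three properties make $\bA$
realizable. For $r=2$, any two distinct points will do. For $r\geq3$, renumber
so that $1$ is a leaf with neighbor $2$. Then $A_1$ and $A_2$ have opposite
signs, and $|A_2|>|A_1|$ because the vertex $2$ lies on another edge. Deleting
the leaf gives a tree for $\bA'=(A_1+A_2,A_3,\ldots,A_r)$, and
$n_{\bA'}<n_\bA$. So $\bA'$ is realizable by induction, and $\bA$ is realizable
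by Proposition \ref{split}.
\end{proof}

\begin{rem}
Besides giving $r\leq p$, the bound $n_\bA<p$ served only to ensure that no
subsum of $\bA$ is a nonzero multiple of $p$. These two conditions can replace
it. The proof also works in characteristic zero, where both are dropped.
\end{rem}

\section{Equivariant data of any conductor}\label{sec:equiv}

We turn to Theorem \ref{lift}. In this section $m>1$ divides $p-1$, and
$\mu\subset\FF_p^\times$ is the subgroup of order $m$. For $r\geq0$, let
$\nu(r)$ be the number of multiples of $p$ in
\[
   N_r=\{m-1,\,2m-1,\,\ldots,\,mr-1\}.
\]
These multiples have the form $p(mi-1)$ with $i\geq1$, so
\begin{equation}\label{nu}
   \nu(r)=\Big\lfloor\frac{r+(p-1)/m}{p}\Big\rfloor.
\end{equation}

\begin{prop}\label{equiv}
Suppose that $h=mr-1$ is positive and prime to $p$. Then there are
$a_1,\ldots,a_r\in\FF_p^\times$, and $x_1,\ldots,x_r\in k^\times$ with distinct
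$m$th powers, such that
\begin{equation}\label{moments}
   \sum_ia_ix_i^n=0\quad\text{for }n\in N_r\setminus\{h\},
   \qquad \sum_ia_ix_i^h\neq0.
\end{equation}
\end{prop}

Equivalently, $\sum_i\sum_{\zeta\in\mu}\zeta a_i\,\diff z/(z-\zeta x_i)$ is a
good deformation datum of conductor $h$. For $h<p$ this is
\cite[Proposition 1.4]{BWZ}. The general case rests on the following lemma.
Dimension counts of this kind, without the group $\mu$, appear in the work of
Hippold \cite[\S4]{Hippold}. We identify the monic polynomials $f\in k[z^m]$ of
degree $mr$ with the points of affine $r$-space.

\begin{lem}\label{exact}
The set of $f$ for which $\diff z/f$ is exact has dimension at most $\nu(r)$.
\end{lem}

\begin{proof}
Write $f=f_0f_1^p$, with $f_1\in k[z^m]$ monic of degree $mr_1$ and
\[
   f_0=z^{me_0}\prod_{i=1}^s(z^m-u_i)^{e_i},\qquad 0<e_1,\ldots,e_s<p,
\]
where the $u_i$ are distinct and nonzero. There are finitely many choices for
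the exponents, and we fix one. Exactness does not depend on $f_1$, which has
$r_1$ parameters, and $\nu(r)=\nu(r-pr_1)+r_1$. So we may suppose that $f=f_0$.

Exactness means that no exponent in $f^{p-1}$ is congruent to $-1$ modulo $p$.
Let $(\delta_i)$ be a tangent vector to the scheme defined by these equations
in the $u_i$. Differentiating them shows that
\[
   \eta=\sum_{i=1}^s\frac{e_i\delta_i}{z^m-u_i}\cdot\frac{\diff z}{f}
\]
is exact. Integrating its partial fractions term by term, we get
$\eta=\diff\psi$, where $\psi(\infty)=0$, the product $f\psi$ is a polynomial,
and $\psi(\zeta z)=\zeta\psi(z)$ for $\zeta\in\mu$. Thus
$\psi=\sum\beta_nz^{-n}$, summed over positive $n\equiv-1\pmod m$.

Since $\psi'=O(z^{-mr-m})$, we have $n\beta_n=0$ for $n\in N_r$. Suppose that
the $\nu(r)$ coefficients $\beta_n$ with $n\in N_r$ and $p\mid n$ vanish too.
Then $\psi=O(z^{-mr-m+1})$, so the polynomial $f\psi$ vanishes at $\infty$.
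Hence $\psi=0$, and all $\delta_i$ are zero. These coefficients therefore embed
the tangent space linearly in $k^{\nu(r)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
We use the Cartier operator $\Car$. Its kernel consists of the exact forms, and
its fixed points are the logarithmic forms. Put $\nu=\nu(r)$. The fraction in
\eqref{nu} is not an integer, because $p\nmid h$. So the exponents congruent to
$-1$ modulo $p$ which can occur in $f^{p-1}$ are $p-1+pmj$ with
$0\leq j\leq r-\nu-1$. If $c_j$ denotes the corresponding coefficient, then
\[
   \Car\Big(\frac{\diff z}{f}\Big)=\frac{\Car(f^{p-1}\diff z)}{f}
   =\sum_{j=0}^{r-\nu-1}c_j^{1/p}z^{mj}\,\frac{\diff z}{f}.
\]
The equations $c_1=\cdots=c_{r-\nu-1}=0$ have the solution $f=z^{mr}$, so their
solution set has dimension at least $\nu+1$. By Lemma \ref{exact}, it contains
an $f$ with $c_0\neq0$. Choose $\gamma$ with $\gamma^{p-1}=c_0$. Then
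$\gamma\,\diff z/f$ is fixed by $\Car$, so it has simple poles with residues in
$\FF_p^\times$. As $f\in k[z^m]$ is separable, its roots form $r$ free orbits
$\mu x_i$. If $a_i$ is the residue at $x_i$, then the residue at $\zeta x_i$ is
$\zeta a_i$. Expanding at $\infty$ gives \eqref{moments}.
\end{proof}

\section{Lifting by a Kummer equation}\label{sec:lift}

Let $\phi$ be as in Theorem \ref{lift}, and put $L=k((x))$. We first recall the
usual normal form. Write $L^P=k((z))$, with $C$ acting on $z$ through the $m$th
roots of unity, so that $L^G=k((z^m))$. By Artin--Schreier theory, $L/L^P$ has
an equation $y^p-y=g$, where $g$ is a polynomial in $z^{-1}$ of degree $h$ with
all exponents prime to $p$. This $g$ is unique up to a factor in
$\FF_p^\times$. Hence $g(\zeta z)=\zeta^{-h}g(z)$ and $\zeta^h\in\FF_p^\times$
whenever $\zeta^m=1$. So $z^hg$ is a unit of $k[[z^m]]$. Dividing $z$ by an
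$h$th root of this unit, we arrive at
\begin{equation}\label{AS}
   y^p-y=z^{-h}.
\end{equation}
If $\sigma\in C$ sends $z$ to $\zeta z$, then $\sigma y-\zeta^{-h}y\in\FF_p$,
and so $\chi(\sigma)=\zeta^h$. The condition in Theorem \ref{lift} is therefore
equivalent to
\begin{equation}\label{cong}
   h\equiv0\quad\text{or}\quad h\equiv-1\pmod m.
\end{equation}
In the second case, $m$ divides $p-1$. We write $W$ for the ring of Witt
vectors of $k$.

\begin{lem}\label{kummer}
If \eqref{cong} holds, there are a discrete valuation ring $R\supset W$, finite
over $W$, and a polynomial $F\in R[t]$ with the following properties.
\begin{itemize}
\item[(a)] $F\equiv1+ut^h\pmod{t^{h+1}}$ with $u\in R^\times$.
\item[(b)] The order of $F$ is prime to $p$ at no more than $h+1$ geometric
  points of $\PP^1_{\Frac R}$.
\item[(c)] If $\zeta^m=1$, then $F(\zeta t)$ is a power of $F(t)$ times a $p$th
  power in $(\Frac R)(t)$.
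\end{itemize}
\end{lem}

\begin{proof}
If $m\mid h$, take $F=1+t^h$; this leads to the classical lift of \cite{SOS}.
Otherwise we are in the situation of Proposition \ref{equiv}. Take $a_i$ and
$x_i$ from there, lift the $a_i$ to integers $A_i$, and put $\nu=\nu(r)$.

Regard $\mu$ as a subgroup of $\ZZ_p^\times$. Over any $\ZZ_p$-algebra, the
binomial series defines powers with exponents in $\ZZ_p$ of a power series
$H(t)$ with constant term $1$. Put
$\langle H\rangle=\prod_{\zeta\in\mu}H(\zeta t)^\zeta$, and consider
\[
   \Phi(t)=\prod_{i=1}^r\langle1-X_it\rangle^{A_i}\;
           \prod_j\langle1+B_jt^j\rangle^p.
\]
Here the $X_i$ and $B_j$ are variables, and $j$ runs over the $\nu$ integers
with $pj\in N_r$. We have $\Phi(\zeta t)^\zeta=\Phi(t)$ for $\zeta\in\mu$. So,
for any values of the variables, the first nonzero term of $\Phi-1$ has degree
congruent to $-1$ modulo $m$. The condition $\Phi\equiv1\pmod{t^h}$ thus
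amounts to $r-1$ polynomial equations in $r+\nu$ variables. Let $V$ be the
$W$-scheme which they define.

Over $k$ we have
\begin{equation}\label{dlog}
   -t\,\Phi'/\Phi=m\sum_{n\equiv-1\ (m)}\Big(\sum_ia_iX_i^n\Big)t^n.
\end{equation}
So every $k$-point of $V$ satisfies
\begin{equation}\label{fiber}
   \sum_ia_iX_i^n=0\qquad(n\in N_r\setminus\{h\}).
\end{equation}
Conversely, let $(X_i)\in k^r$ solve \eqref{fiber}. Since
$\langle1+B_jt^j\rangle^p=1+mB_j^pt^{pj}+\cdots$ over $k$, there is exactly one
way to choose the $B_j$, in increasing order of $j$, so that the coefficients
of all $t^{pj}$ in $\Phi$ vanish. Then $\Phi\equiv1\pmod{t^h}$, because by
\eqref{dlog} a first nonzero term of $\Phi-1$ of degree less than $h$ would
have degree divisible by $p$. Thus $V(k)$ projects bijectively onto the
solutions of \eqref{fiber}.

At $(x_i)$, the $r-1-\nu$ equations \eqref{fiber} with $p\nmid n$ have
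independent differentials, since the $x_i^m$ are distinct and nonzero. Let $S$
be the completed local ring of $V$ at the $k$-point above $(x_i)$. Then
$\dim S/pS\leq\nu+1$, while $\dim S\geq\nu+2$ by Krull's principal ideal
theorem. It is standard that such a point lifts (compare
\cite[Lemma 3.6]{KR}). Indeed, divide $S$ by $\nu+1$ nonunits which cut $S/pS$
down to dimension zero. The quotient is finite over $W$ and has positive
dimension, so it has a local homomorphism to the ring of integers $R$ of a
finite extension of $\Frac W$.

At the resulting point of $V(R)$ we have $\Phi=1+ut^h+\cdots$, and $u$ is a
unit by \eqref{moments} and \eqref{dlog}. Write
\[
   \Phi=H^p\prod_{i,\zeta}(1-\zeta X_it)^{A_{i,\zeta}},
\]
where $H\in1+tR[[t]]$ and $A_{i,\zeta}$ is a positive integer lifting
$\zeta a_i$. Define $F$ by the same formula, with $H$ truncated modulo
$t^{h+1}$. Then (a) holds. The product has $h+1$ factors, and
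$\deg F\equiv\sum_{i,\zeta}\zeta a_i=0\pmod p$; this gives (b). Finally,
comparing exponents gives (c), the power being any lift of $\zeta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Suppose that $\phi$ lifts to $R[[x]]$. By averaging, we may choose $x$ so that
a generator of $C$ multiplies it by a primitive $m$th root of unity. By
Weierstrass preparation, $\tau x-x$ has $h+1$ zeros in the open unit disc. They
are simple, since in characteristic zero a nontrivial automorphism of finite
order cannot have derivative $1$ at a fixed point. The group $C$ permutes these
points and acts freely away from $x=0$. Hence $h+1\equiv0$ or $1\pmod m$, which
is \eqref{cong}.

Conversely, assume \eqref{cong} and take $F$ from Lemma \ref{kummer}. Enlarge
$R$ so that it contains a primitive $p$th root of unity $1+\lambda$ and an
element $c$ with $uc^h=\lambda^p$. Let $\pi$ be a uniformizer of $R$, and let
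$M$ be the extension of $\Frac R[[z]]$ given by
\[
   (1+\lambda y)^p=F(c/z).
\]
Subtract $1$ and divide by $\lambda^p$. By (a) and the congruence
$p/\lambda^{p-1}\equiv-1\pmod\pi$, the result is a monic equation over
$R[z^{-1}]$ which reduces to \eqref{AS}. So $\pi$ is inert in $M$, with residue
field $L$. By (c) and Kummer theory, $M$ is Galois over $\Frac R[[z^m]]$, of
degree $pm$. The residue extension $L/L^G$ is Galois of the same degree, so
reduction identifies the Galois group with $G$. Thus $G$ acts on the integral
closure $T$ of $R[[z]]$ in $M$.

We check that $T/\pi T=k[[x]]$ by the usual comparison of discriminants
(cf.\ \cite[I.3.4]{GM98}). The ring $T$ is normal of dimension two and finite
over $R[[z]]$, hence free. So $T/\pi T$ is an order in $k[[x]]$. The
discriminant of $T$ is prime to $\pi$. By (b), it has at most $h+1$ zeros in
the open unit disc, each of order $p-1$. Its reduction therefore has order at
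most $(p-1)(h+1)$ in $z$. This is the order of the discriminant of $k[[x]]$
over $k[[z]]$, so $T/\pi T=k[[x]]$. As $T$ is $\pi$-adically complete and flat
over $R$, we conclude that $T\cong R[[x]]$, and the action of $G$ on $T$ lifts
$\phi$.
\end{proof}

\end{document}
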